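\documentclass{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\pow}[1]{(\!(#1)\!)}

\title[Multiply complete division rings]{Multiply complete division rings and valuations of infinite rank}
\author{Claude}
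\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of F.~K.~Schmidt, a field that is complete with respect to two inequivalent absolute values is algebraically closed. We remove both commutativity and the restriction on the rank: a division ring that is complete with respect to two inequivalent valuations of countable cofinality is an algebraically closed field. Hensel's Lemma can fail in this setting, and we derive the result from an automatic continuity theorem instead. We also show that countable cofinality cannot be omitted, by constructing counterexamples for every pair of uncountable cofinalities.
\end{abstract}

\maketitle

\section{Introduction}

The fields $\R$, $\Q_p$ and $k\pow{t}$ determine their own topology, whereas $\mathbb{C}$ is complete in many different ways. In 1933, F.~K.~Schmidt showed that algebraic closedness is the only source of this ambiguity. His theorem underlies the uniqueness of henselian valuations and is a standard tool in the study of their definability (cf.~\cite[Section~4.4]{engler}). This paper asks whether completeness alone gives the same conclusion when the valuations have arbitrary rank, or when the field is replaced by a division ring.

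We first recall the classical statement and the strongest extensions known to us.

\begin{fact}[{\cite{schmidt}}]\label{fact:schmidt}
A field $K$ is complete with respect to two inequivalent non-trivial absolute values if and only if $K$ is algebraically closed and $|K|^{\aleph_0}=|K|$.
\end{fact}

Kaplansky and Schilling \cite{kapschil} replaced completeness by henselianity. For valuations of arbitrary rank one has the following two results.

\begin{fact}[{\cite[Theorem~4.4.1]{engler}}]\label{fact:hensel}
A field with two independent non-trivial henselian valuations is separably closed.
\end{fact}

\begin{fact}[{\cite{vamos}}]\label{fact:vamos}
A field that is maximally complete with respect to two independent non-trivial valuations is algebraically closed.
\end{fact}

Prestel and Ziegler \cite[Section~7]{prestelziegler} extended Fact~\ref{fact:hensel} to $t$-henselian topologies. The valuations of a division algebra of finite dimension over its centre are governed by those of the centre (cf.~\cite{morandi}), so commutative results also apply to such algebras.

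All of these results rest on some form of Hensel's Lemma. However, a complete valued field of infinite rank need not be henselian, or even $t$-henselian (see Example~\ref{ex:nothens}). Moreover, for a division ring of infinite dimension over its centre, Hensel's Lemma is a statement about commutative subfields only. To our knowledge, it has not been decided in either situation whether Schmidt's theorem remains valid.

By a \emph{value function} we mean a non-trivial absolute value or a non-trivial valuation, the latter with an arbitrary, possibly non-abelian, value group. It has countable cofinality precisely when its topology is metrisable. Our answer is the following.\footnote{Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved as Theorems~\ref{thm:schmidt}, \ref{thm:cont} and~\ref{thm:counter}.}

\begin{thmx}\label{thm:A}
Let $D$ be a division ring that is complete with respect to two inequivalent value functions of countable cofinality. Then $D$ is commutative and algebraically closed.
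\end{thmx}

After fixing notation in Section~\ref{sec:prelim}, we deduce Theorem~\ref{thm:A} in Section~\ref{sec:cont} from a statement in which only one of the two topologies is complete, and only the other comes from a value function.

\begin{thmx}\label{thm:B}
Let $D$ be a completely metrisable topological division ring and let $w$ be a value function on $D$ of countable cofinality. If $w$ is not continuous, then $D$ is commutative and its completion with respect to $w$ is algebraically closed.
\end{thmx}

The same method extends Fact~\ref{fact:vamos} to division rings (see Theorem~\ref{thm:schmidt}). It also determines when two Mal'cev--Neumann division rings of non-abelian free groups are isomorphic (see Example~\ref{ex:mn}).

In Section~\ref{sec:constr} we show that the hypothesis on the cofinality cannot be dropped from Theorem~\ref{thm:B} (see Example~\ref{ex:discont}) or from Theorem~\ref{thm:A}:

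\begin{thmx}\label{thm:C}
Let $\kappa$ and $\lambda$ be uncountable regular cardinals. Every purely transcendental field extension of transcendence degree at least $\max\{\kappa,\lambda\}$ is complete with respect to two inequivalent valuations of cofinalities $\kappa$ and $\lambda$.
\end{thmx}

We do not fully settle the case in which one cofinality is countable and the other is not. Section~\ref{sec:further} states exactly what remains.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{engler} for fields and \cite{schilling} for division rings. Throughout, $D$ is a division ring. A \textbf{division ring topology} on $D$ is a Hausdorff topology for which addition, multiplication and inversion are continuous.

We write valuations multiplicatively. A \textbf{valuation} $v$ on $D$ is a homomorphism $|\cdot|_v$ from $D^\times$ onto a totally ordered group $\Gamma_v$, whose order is invariant on both sides, such that
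$$|x+y|_v\leq\max\{|x|_v,|y|_v\}.$$
Here $|0|_v=0<\Gamma_v$. The \textbf{valuation ring} $\OO_v=\{x\mid |x|_v\leq 1\}$ is invariant under conjugation, and we denote its \textbf{residue division ring} by $Dv$. Every subring containing $\OO_v$ that is invariant under conjugation is again a valuation ring. Two valuations are \textbf{comparable} if one valuation ring contains the other.

A \textbf{value function} is a non-trivial valuation or a non-trivial absolute value. Non-archimedean absolute values are regarded as valuations. For an archimedean absolute value we set $\Gamma_v=|D^\times|_v\subseteq\R$. The balls $\{x\mid |x|_v<\gamma\}$, for $\gamma\in\Gamma_v$, are a basis of neighbourhoods of $0$ for a division ring topology $\tau_v$. Two value functions are \textbf{equivalent} if they induce the same topology. For valuations of a field, being inequivalent in this sense is the same as being independent.

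Completeness refers to the additive uniform structure, so it means that every Cauchy filter converges. The \textbf{cofinality} of $v$ is the least cardinality of a coinitial subset of $\Gamma_v$. If it is countable and $D$ is complete, then $\tau_v$ is induced by a complete metric. We call $v$ \textbf{microbial} if the powers $\theta^n$, $n\geq1$, of some $\theta\in\Gamma_v$ are coinitial. Absolute values are microbial, and so are non-trivial valuations of finite rank on a field.

A valuation is \textbf{spherically complete} if every chain of closed balls has non-empty intersection. For fields, this is the same as being maximally complete. We will use the ultrametric fixed point theorem.

\begin{fact}[{\cite{priess}}]\label{fact:fix}
Let $(X,d)$ be a non-empty spherically complete ultrametric space with totally ordered value set. Every map $F\colon X\to X$ with $d(F(x),F(y))<d(x,y)$ for all $x\neq y$ has a fixed point.
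\end{fact}

Given a division ring topology $\tau$, a value function $w$ is \textbf{$\tau$-continuous} if $\tau_w\subseteq\tau$. The following observations are standard.

\begin{lemma}\label{lem:basic}
Let $w$ be a value function on $D$.
\begin{enumerate}
\item If $w$ is not $\tau$-continuous, then every $\tau$-neighbourhood of $0$ contains elements of arbitrarily large $w$-value.
\item If $v$ is a value function and $w$ is $\tau_v$-continuous, then $v$ and $w$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is $\delta\in\Gamma_w$ such that every $\tau$-neighbourhood of $0$ contains some $y$ with $|y|_w\geq\delta$. Let $U$ be such a neighbourhood and let $e\in D^\times$. Choosing $y$ in $e^{-1}U$, we obtain $ey\in U$ with $|ey|_w\geq|e|_w\delta$.

(2) Fix $\delta\in\Gamma_v$ such that $|x|_v<\delta$ implies $|x|_w<1$. Given $\gamma\in\Gamma_v$, take $e\in D^\times$ with $|e|_v\gamma^{-1}<\delta$. If $|x|_v\geq\gamma$, then $|ex^{-1}|_v<\delta$ and therefore $|x|_w>|e|_w$. So the $v$-ball of radius $\gamma$ contains the $w$-ball of radius $|e|_w$.
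\end{proof}

A \textbf{rational function} on $D$ is a partial map given by an expression built from one variable and constants by addition, subtraction, multiplication and inversion. It is defined wherever all the inversions can be carried out. In every division ring topology, its domain is open and it is continuous there.

\begin{lemma}\label{lem:lip}
Let $v$ be a value function on $D$ and let $R$ be a rational function defined at $b$. There are a closed ball $B$ around $b$, an integer $N$ and $\mu\in\Gamma_v$ with the following properties. The function $R$ is defined on $B$, and $|R|_v\leq\mu$ there. For all $x,y\in B$ one can write
$$R(x)-R(y)=\sum_{i=1}^N p_i\,(x-y)\,q_i\qquad\text{with } |p_i|_v,\,|q_i|_v\leq\mu.$$
\end{lemma}

\begin{proof}
We use induction on the expression. By continuity, each subexpression is bounded near $b$. Constants, the variable, sums and differences are immediate. For products and inverses, use
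\begin{align*}
R(x)S(x)-R(y)S(y)&=R(x)\bigl(S(x)-S(y)\bigr)+\bigl(R(x)-R(y)\bigr)S(y),\\
R(x)^{-1}-R(y)^{-1}&=-R(x)^{-1}\bigl(R(x)-R(y)\bigr)R(y)^{-1}.\qedhere
\end{align*}
\end{proof}

\section{Continuous valuations}\label{sec:cont}

We begin with the central result. Its first case is Theorem~\ref{thm:B}. In the other two cases, a stronger hypothesis on the topology allows $w$ to have any cofinality.

\begin{theorem}\label{thm:cont}
Let $\tau$ be a division ring topology on $D$ and let $w$ be a value function on $D$ that is not $\tau$-continuous. Assume one of the following:
\begin{enumerate}
\item[(i)] $\tau$ is completely metrisable and $w$ has countable cofinality;
\item[(ii)] $\tau=\tau_v$ for a complete microbial value function $v$;
\item[(iii)] $\tau=\tau_v$ for a non-trivial spherically complete valuation $v$.
\end{enumerate}
Then $D$ is commutative and its completion with respect to $w$ is algebraically closed.
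\end{theorem}

The proof constructs rational functions that are almost constant for $\tau$ but strongly decrease $w$-values. In case (i) we use them to set up an infinite triangular system of equations. Such systems are a familiar device in automatic continuity, for instance in the work of Dudley \cite{dudley} and of Dixon and Esterle \cite{dixon}. The boundedness of $1/f$ for a polynomial $f$ without zeros is used in \cite[Section~7]{prestelziegler}, and the boundedness of commutators in valued division rings plays a central role in \cite{kaplansky}. The following notion lets us treat these two sources of boundedness together.

\begin{definition}
A \textbf{damping function} for $w$ is a rational function $h$ on $D$ that takes some non-zero value and satisfies
$$|h(x)|_w\leq\min\{1,|x|_w\}$$
on its domain.
\end{definition}

\begin{proposition}\label{prop:damp}
Let $w$ be a value function on $D$. Suppose that $D$ is not commutative, or that $D$ is a field whose completion with respect to $w$ is not algebraically closed. Then $w$ has a damping function.
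\end{proposition}

\begin{proof}
We write $|\cdot|$ for $|\cdot|_w$.

\emph{Case 1: $D$ is not commutative.} Every element of $D$ is a quotient of two elements of any given ball around $0$, so no such ball is central. Choose a non-central $a$ with $|a|\leq1$ if $w$ is a valuation, and with $|a|\leq\frac14$ if $w$ is archimedean. For $x\neq-1$, set
$$h(x)=(1+x)a(1+x)^{-1}-a=(xa-ax)(1+x)^{-1}.$$
This is non-zero whenever $x$ does not commute with $a$.

Suppose that $w$ is a valuation. Since $\OO_w$ is invariant under conjugation, the first expression gives $|h(x)|\leq1$. If $|x|<1$, then $|1+x|=1$, and the second expression gives $|h(x)|\leq|x|$.

Suppose that $w$ is archimedean. The first expression gives $|h(x)|\leq2|a|\leq\frac12$. If $|x|\leq\frac12$, the second gives $|h(x)|\leq4|a||x|\leq|x|$.

\emph{Case 2: $D$ is a field and its completion $\widehat D$ is not algebraically closed.} If $w$ is archimedean, then $\widehat D=\R$ by Ostrowski's theorem, and $h(x)=x/(1+x^2)$ is as required.

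Now let $w$ be a valuation. Take a monic irreducible $g\in\widehat D[X]$ of degree $d\geq2$, and extend $w$ to a splitting field $L$ of $g$. The group $\Gamma_w$ has finite index in the value group of $L$, so it is coinitial there. Hence $L$ induces the given topology on $\widehat D$, and the complete subfield $\widehat D$ is closed in $L$. We can therefore choose $\delta\leq1\leq\mu$ in $\Gamma_w$ such that $|\alpha|\leq\mu$ and $|x-\alpha|\geq\delta$ for all zeros $\alpha$ of $g$ and all $x\in\widehat D$. If $|x|>\mu$, then $|x-\alpha|=|x|$. So for every $x\in\widehat D$ we have $|x-\alpha|\geq\delta\mu^{-1}\max\{1,|x|\}$, and thus
$$|g(x)|\geq\eta\max\{1,|x|\}^d,\qquad\text{where }\eta=(\delta\mu^{-1})^d.$$
Choose a monic $f\in D[X]$ of degree $d$ such that all coefficients of $f-g$ have value less than $\eta$. Then $|f(x)|=|g(x)|$ for all $x\in D$. For $e\in D$ with $|e|=\eta$, the function $h(x)=ex/f(x)$ satisfies
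\[|h(x)|\leq|x|\max\{1,|x|\}^{-d}\leq\min\{1,|x|\}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Suppose that the conclusion fails. By Proposition~\ref{prop:damp}, there is a damping function $h$ for $w$. Fix $b$ with $h(b)\neq0$. Then $b\neq0$, since $|h(b)|_w\leq|b|_w$. For $\varepsilon\in D$, consider the rational function
$$F_\varepsilon(x)=b\,\bigl(1+\varepsilon\,h(x)^{-1}\varepsilon\bigr)^{-1}.$$
The map $(\varepsilon,x)\mapsto F_\varepsilon(x)$ is defined and $\tau$-continuous on a neighbourhood of $(0,b)$, and $F_0$ is constant with value $b$.

\begin{claim}\label{cl:small}
Let $U$ be a $\tau$-neighbourhood of $0$ and let $\gamma\in\Gamma_w$. There is $\varepsilon\in U$ such that, wherever $F_\varepsilon$ is defined,
\begin{equation}\label{eq:small}
|F_\varepsilon(x)|_w\leq\gamma\min\{1,|x|_w\}.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:small}]
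\renewcommand{\qedsymbol}{$\Diamond$}
Put $c=1$ if $w$ is a valuation and $c=2$ if $w$ is archimedean. In both cases, $|y|_w>c$ implies $|1+y|_w^{-1}\leq c\,|y|_w^{-1}$. By Lemma~\ref{lem:basic}(1), we find $\varepsilon\in U$ with $|\varepsilon|_w>c$ and $c\,|b|_w|\varepsilon|_w^{-1}\leq\gamma$. Since $|h(x)|_w\leq1$, the element $y=\varepsilon h(x)^{-1}\varepsilon$ has value greater than $c$. Hence
\[
|F_\varepsilon(x)|_w\leq c\,|b|_w\,|\varepsilon|_w^{-1}\,|h(x)|_w\,|\varepsilon|_w^{-1}\leq\gamma\,|h(x)|_w\leq\gamma\min\{1,|x|_w\}.\qedhere
\]
\end{proof}

\emph{Case (i).} Let $d$ be a complete metric inducing $\tau$, and let $(\gamma_n)_{n\geq1}$ be a coinitial sequence in $\Gamma_w$ with $\gamma_n\leq1$. Choose a closed $d$-ball $B$ around $b$, of radius $\rho>0$, and a $\tau$-neighbourhood $U_0$ of $0$, such that $0\notin B$ and $F_\varepsilon$ is defined on $B$ for every $\varepsilon\in U_0$.

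We choose $\varepsilon_1,\varepsilon_2,\ldots\in U_0$ recursively. Write $G_n=F_{\varepsilon_n}$, and for $1\leq n\leq N$ put
$$y_{n,N}=G_n\circ\cdots\circ G_{N-1}(b),$$
so that $y_{N,N}=b$. We require that these elements are defined, that $G_N$ satisfies \eqref{eq:small} with $\gamma=\gamma_N$, and that
\begin{equation}\label{eq:cauchy}
d(y_{n,N+1},y_{n,N})\leq2^{-N}\rho\qquad(1\leq n\leq N).
\end{equation}
Suppose that $\varepsilon_1,\ldots,\varepsilon_{N-1}$ have been chosen. For $n\leq N$, the rational function $G_n\circ\cdots\circ G_{N-1}$ is defined at $b$, so it is defined and continuous near $b$. (For $n=N$ it is the identity.) Moreover, $F_\varepsilon(b)$ tends to $b$ as $\varepsilon$ tends to $0$. Thus \eqref{eq:cauchy} holds for all $\varepsilon_N$ in some $\tau$-neighbourhood $U\subseteq U_0$ of $0$. Claim~\ref{cl:small} provides the required $\varepsilon_N\in U$.

By \eqref{eq:cauchy}, for each $n$ the sequence $(y_{n,N})_{N\geq n}$ is a Cauchy sequence in $B$. Let $x_n\in B$ be its limit. As $G_n$ is continuous on $B$, we obtain
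$$x_n=G_n(x_{n+1})\qquad(n\geq1).$$
Now \eqref{eq:small} yields both $|x_n|_w\leq|x_{n+1}|_w$ and $|x_n|_w\leq\gamma_n$. Therefore $|x_1|_w\leq\gamma_n$ for all $n$, which means that $x_1=0$. This contradicts $0\notin B$.

\emph{Cases (ii) and (iii).} Apply Lemma~\ref{lem:lip} to $R(x)=h(x)^{-1}$, and shrink the resulting closed $v$-ball $B$ so that $0\notin B$. Since $R$ is $v$-bounded on $B$, the function $u_\varepsilon(x)=(1+\varepsilon R(x)\varepsilon)^{-1}$ is defined on $B$ when $|\varepsilon|_v$ is small. It tends to $1$ uniformly on $B$ as $|\varepsilon|_v$ tends to $0$. In particular, $F_\varepsilon=b\,u_\varepsilon$ maps $B$ into $B$ for small $|\varepsilon|_v$. For $x,y\in B$ we have
$$F_\varepsilon(x)-F_\varepsilon(y)=-\sum_{i=1}^N\bigl(b\,u_\varepsilon(x)\,\varepsilon\,p_i\bigr)\,(x-y)\,\bigl(q_i\,\varepsilon\,u_\varepsilon(y)\bigr).$$
The factors on both sides of $x-y$ tend to $0$ with $\varepsilon$, uniformly in $x$ and $y$.\footnote{This is why $\varepsilon$ occurs twice in $F_\varepsilon$. In a non-abelian value group, a small factor on one side need not compensate for a large factor on the other.}

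Fix $\theta<1$ in $\Gamma_v$, chosen in case (ii) so that its powers are coinitial. For all $\varepsilon$ in a suitable $\tau$-neighbourhood $U$ of $0$, we now have $F_\varepsilon(B)\subseteq B$ and
$$|F_\varepsilon(x)-F_\varepsilon(y)|_v\leq\theta\,|x-y|_v\qquad(x,y\in B).$$
By Claim~\ref{cl:small}, we may take $\varepsilon\in U$ satisfying \eqref{eq:small} for some $\gamma<1$.

In case (ii), the iterates $F_\varepsilon^n(b)$ form a Cauchy sequence, and their limit is a fixed point of $F_\varepsilon$ in $B$. In case (iii), the ball $B$ is spherically complete, so $F_\varepsilon$ has a fixed point in $B$ by Fact~\ref{fact:fix}. In either case the fixed point $x$ is non-zero, and \eqref{eq:small} gives $|x|_w\leq\gamma|x|_w<|x|_w$. This is a contradiction.
\end{proof}

We can now prove Theorem~\ref{thm:A}, together with the non-commutative version of Fact~\ref{fact:vamos}.

\begin{theorem}\label{thm:schmidt}
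Let $D$ be complete with respect to two inequivalent value functions $v$ and $w$. Suppose that both have countable cofinality, or that one of them is microbial or spherically complete. Then $D$ is an algebraically closed field.
\end{theorem}

\begin{proof}
Under the second hypothesis, let $v$ be the microbial or spherically complete one. By Lemma~\ref{lem:basic}(2), $w$ is not $\tau_v$-continuous. Theorem~\ref{thm:cont} applies with $\tau=\tau_v$, and $D$ is its own completion with respect to $w$.
\end{proof}

The condition on the cardinality in Fact~\ref{fact:schmidt} also carries over.

\begin{corollary}\label{cor:card}
A division ring $D$ is complete with respect to two inequivalent value functions of countable cofinality if and only if it is an algebraically closed field with $|D|^{\aleph_0}=|D|$.
\end{corollary}

\begin{proof}
The condition is sufficient by Fact~\ref{fact:schmidt}. In view of Theorem~\ref{thm:schmidt}, it remains to compute the cardinality of a field $D$ that is complete with respect to a value function $v$ of countable cofinality.

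Let $1\geq\gamma_1>\gamma_2>\cdots$ be coinitial in $\Gamma_v$. Let $S_n$ be maximal among the subsets of $\{x\mid|x|_v\leq\gamma_n^{-1}\}$ that contain $0$ and $1$ and whose distinct elements have distance at least $\gamma_n$. Put $\nu=\prod_n|S_n|$. The union of the $S_n$ is dense in $D$, so $|D|\leq\nu^{\aleph_0}$.

For the reverse inequality, let $(n_j)_j$ list every positive integer infinitely often. Choose $e_j\in D^\times$ tending to $0$ so quickly that, for all $s_i,s_i'\in S_{n_i}$, the series $\sum_ie_is_i$ converges and
$$\Bigl|\sum_{i>j}e_i(s_i-s_i')\Bigr|_v<|e_j|_v\,\gamma_{n_j}\qquad\text{for every }j.$$
Distinct sequences $(s_i)_i$ then have distinct sums, so $|D|\geq\nu^{\aleph_0}$. Hence $|D|=\nu^{\aleph_0}$, and the assertion follows.
\end{proof}

\begin{corollary}\label{cor:aut}
Let $D$ be complete with respect to a value function $v$ of countable cofinality, and suppose that $D$ is not an algebraically closed field. Then every automorphism of $D$ is a homeomorphism. If $D$ is separable, then $\tau_v$ is its only Polish division ring topology.
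\end{corollary}

\begin{proof}
For an automorphism $\sigma$, apply Theorem~\ref{thm:schmidt} to $v$ and $v\circ\sigma$. If $\tau$ is a Polish division ring topology, then $\tau_v\subseteq\tau$ by Theorem~\ref{thm:cont}(i). A continuous bijective homomorphism of Polish groups is a homeomorphism, so $\tau_v=\tau$.
\end{proof}

Spherical completeness passes to residue division rings. We therefore also obtain a statement about valuation rings, analogous to the comparability theorem for henselian valuations \cite[Theorem~4.4.2]{engler}.

\begin{corollary}\label{cor:comp}
Let $v$ be a spherically complete valuation on $D$, and let $w$ be a valuation on $D$ that is not comparable to $v$. Then $Dv$ is commutative, $Dw$ is an algebraically closed field, and $\Gamma_v$ has a non-trivial abelian normal convex subgroup.
\end{corollary}

\begin{proof}
The subring generated by $\OO_v$ and $\OO_w$ is the ring of a valuation $u$, and it properly contains both. Thus $v$ and $w$ induce non-trivial valuations $\bar v$ and $\bar w$ on $E=Du$, whose rings together generate $E$. The group $\Gamma_{\bar v}$ is a normal convex subgroup of $\Gamma_v$. A chain of closed balls in $E$ lifts to a chain of closed balls in $D$ with the same radii, so $\bar v$ is spherically complete.

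Suppose that $\bar w$ were $\tau_{\bar v}$-continuous. Then $\OO_{\bar v}\subseteq a\OO_{\bar w}$ for some $a\in E^\times$. By invariance under conjugation, every element of $E$ is a sum of products $xy$ with $x\in\OO_{\bar v}$ and $y\in\OO_{\bar w}$. This gives $E\subseteq a\OO_{\bar w}$, which is impossible because $\bar w$ is non-trivial.

By Theorem~\ref{thm:cont}(iii), $E$ is a field and its $\bar w$-completion is algebraically closed. Hence $\Gamma_{\bar v}$ is abelian, $Dv=E\bar v$ is commutative, and $Dw=E\bar w$ is algebraically closed.
\end{proof}

\begin{example}\label{ex:mn}
Let $k$ be a field and let $G$ be an ordered group. The Mal'cev--Neumann division ring $k\pow{G}$ consists of the formal series with well-ordered support (cf.~\cite{neumann}). Its canonical valuation is spherically complete, has residue field $k$, and has value group $G$ with the order reversed.

Suppose that $G$ and $G'$ have no non-trivial abelian normal subgroups, as is the case for non-abelian free groups. Then $k\pow{G}\cong k'\pow{G'}$ if and only if $k\cong k'$ and $G\cong G'$ as ordered groups.

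Indeed, identify the two division rings. By Corollary~\ref{cor:comp}, their canonical valuations are comparable. If one were strictly finer, it would induce a non-trivial valuation on the commutative residue field of the other. The value group of that valuation would be a non-trivial abelian normal subgroup of $G$ or $G'$. So the two valuation rings coincide, and the assertion follows.\qed
\end{example}

\section{Main construction and uncountable cofinality}\label{sec:constr}

This section shows that Theorems~\ref{thm:A} and~\ref{thm:B} are false without the hypothesis on the cofinality. It also provides a field to which they apply although no form of Hensel's Lemma is available.

All examples come from one chain of places. For a chain of length $\omega$, the completion is an inverse limit of the kind used in \cite[page~338]{prestelziegler}. For uncountable length, the fields are close relatives of Sikorski's ordered fields \cite{sikorski}.

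\begin{construction}\label{constr:main}
Let $k$ be a field and let $\kappa$ be an infinite regular cardinal. Let $t_\alpha$, for $\alpha<\kappa$, be algebraically independent over $k$. Put $K_\alpha=k(t_\beta\mid\beta<\alpha)$ and $K=K_\kappa$.

Let $\Gamma$ be the free abelian group on generators $\theta_\alpha$, for $\alpha<\kappa$, and let $\Gamma_\alpha$ be generated by the $\theta_\beta$ with $\beta<\alpha$. Order $\Gamma$ lexicographically, so that $\theta_\alpha<\Gamma_\alpha$ for all $\alpha$. Let $v$ be the valuation on $K$ that is trivial on $k$ and satisfies $|t_\alpha|_v=\theta_\alpha$. The $\theta_\alpha$ are coinitial, and every subset of $\Gamma$ of cardinality less than $\kappa$ lies in some $\Gamma_\alpha$. So $v$ has cofinality $\kappa$, and the net $(t_\alpha)_{\alpha<\kappa}$ tends to $0$.

The convex subgroup $\Gamma_\alpha$ determines a coarsening of $v$, with valuation ring and maximal ideal
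$$\OO_\alpha=\{x\mid|x|_v\leq\gamma\text{ for some }\gamma\in\Gamma_\alpha\},\qquad \MM_\alpha=\{x\mid|x|_v<\Gamma_\alpha\}.$$
The $\MM_\alpha$ form a decreasing basis of neighbourhoods of $0$. Every element of $K$ is a quotient of polynomials in the $t_\beta$, $\beta\geq\alpha$, with coefficients in $K_\alpha$. Comparing the dominant terms of numerator and denominator gives
\begin{equation}\label{eq:split}
\OO_\alpha=K_\alpha\oplus\MM_\alpha.
\end{equation}

\begin{claim}\label{cl:complete}
If $\kappa$ is uncountable, then $K$ is complete with respect to $v$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:complete}]
\renewcommand{\qedsymbol}{$\Diamond$}
Let $\mathcal F$ be a Cauchy filter. It contains a coset of each $\MM_\alpha$. After a translation, we may assume that it contains $\MM_0$, which lies in every $\OO_\alpha$. By \eqref{eq:split}, for each $\alpha$ there is $x_\alpha\in K_\alpha$ with $x_\alpha+\MM_\alpha\in\mathcal F$.

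If $\alpha$ is a limit ordinal, then $x_\alpha\in K_\beta$ for some $\beta<\alpha$. By Fodor's Lemma, a single $\beta$ works for all $\alpha$ in an unbounded set $S\subseteq\kappa$. For $\alpha<\alpha'$ in $S$, we obtain
$$x_\alpha-x_{\alpha'}\in K_\beta\cap\MM_\alpha=\{0\}.$$
Thus $x_\alpha$ does not depend on $\alpha\in S$, and $\mathcal F$ converges to this element.
\end{proof}

Now let $\kappa=\omega$ and let $\widehat K$ be the completion of $K$. It has the same value group, and \eqref{eq:split} holds in $\widehat K$ by density. We obtain places $\pi_n\colon\widehat K\to K_n\cup\{\infty\}$ that are the identity on $K_n$. If $x\in\widehat K^\times$, then $|x|_v\in\Gamma_n$ for all large $n$, and hence
\begin{equation}\label{eq:units}
\pi_n(x)\in K_n^\times\qquad\text{for all sufficiently large }n.
\end{equation}
This completes the construction.\qed
\end{construction}

\begin{theorem}\label{thm:counter}
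Let $\kappa$ and $\lambda$ be uncountable regular cardinals, and let $K$ be a purely transcendental extension of a field $k_0$, of transcendence degree at least $\max\{\kappa,\lambda\}$. Then $K$ is complete with respect to two inequivalent valuations of cofinalities $\kappa$ and $\lambda$.
\end{theorem}

\begin{proof}
Choose $\kappa$ elements $t_\alpha$ from a transcendence basis generating $K$ over $k_0$, and let $k$ be generated over $k_0$ by the remaining ones. Construction~\ref{constr:main} gives a complete valuation $v$ on $K$ of cofinality $\kappa$. In the same way, we get a complete valuation $w$ of cofinality $\lambda$.

If $\kappa\neq\lambda$, then $v$ and $w$ are inequivalent, because the cofinality is the least size of a neighbourhood basis. If $\kappa=\lambda$, construct $w$ from the generators $t_\alpha+1$ of $K$ over $k$. The net $(t_\alpha)_\alpha$ then tends to $0$ with respect to $v$ and to $-1$ with respect to $w$.
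\end{proof}

These fields are not algebraically closed, so Schmidt's theorem fails for them. We turn to the countable case and first confirm that Theorem~\ref{thm:A} covers fields beyond the reach of the henselian and $t$-henselian results.

\begin{example}\label{ex:nothens}
Let $\widehat K$ be as in Construction~\ref{constr:main}, with $k=\Q$ and $\kappa=\omega$. Suppose that $x,y\in\widehat K^\times$ satisfy $x^4+y^4=1$. By \eqref{eq:units}, this equation has a solution in $K_n^\times$ for some $n$. Specialising $t_0,\ldots,t_{n-1}$ gives a solution in $\Q^\times$, contrary to Fermat's theorem for the exponent $4$.

In a field of characteristic $0$ with a non-trivial henselian valuation, on the other hand, $1-x^4$ is a non-zero fourth power for every sufficiently small $x$. Hence $\widehat K$ is not elementarily equivalent to any such field, that is, it is not $t$-henselian. Nevertheless, all its automorphisms are continuous, and its Polish field topology is unique, by Corollary~\ref{cor:aut}.\qed
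\end{example}

The same field shows that the cofinality of $w$ matters in Theorem~\ref{thm:B}.

\begin{example}\label{ex:discont}
Let $\widehat K$ be as in Example~\ref{ex:nothens}, let $p$ be a prime, and let $\mathcal U$ be a non-principal ultrafilter on $\omega$. By \eqref{eq:units}, the map $x\mapsto(\pi_n(x))_n$ is a field embedding of $\widehat K$ into $\prod_nK_n/\mathcal U$. Equip each $K_n$ with the Gauss extension of the $p$-adic valuation of $\Q$, and let $w$ be the restriction to $\widehat K$ of the ultraproduct of these valuations.

We have $|t_j|_w=1$ for all $j$, although $t_j$ tends to $0$ in $\widehat K$. So $w$ is not continuous. Moreover, $|p|_w$ is the largest element of $\Gamma_w$ below $1$. Hence $\Gamma_w$ is not divisible, and the completion of $\widehat K$ with respect to $w$ is not algebraically closed. By Theorem~\ref{thm:B}, the cofinality of $w$ is necessarily uncountable.\qed
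\end{example}

\section{Further work}\label{sec:further}

Let $D$ be complete with respect to two inequivalent value functions $v$ and $w$. We sort the results above by the cofinalities of $v$ and $w$.

\subsection*{Countable case}
If both cofinalities are countable, then $D$ is an algebraically closed field. Corollary~\ref{cor:card} lists exactly which fields occur.

\subsection*{Uncountable case}
If both cofinalities are uncountable, then $D$ may be a rational function field, whatever the two cofinalities are (Theorem~\ref{thm:counter}). It is an algebraically closed field as soon as one of the valuations is spherically complete (Theorem~\ref{thm:schmidt}).

\subsection*{Open questions}
Suppose that $v$ has countable cofinality and $w$ does not. Theorem~\ref{thm:schmidt} applies if $v$ is microbial, or if one of the two valuations is spherically complete. We have not been able to decide the remaining situation. By Example~\ref{ex:discont}, a proof that $D$ is algebraically closed would have to use the completeness of both valuations.

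\begin{question}
Is there a field that is not algebraically closed and is complete with respect to two non-trivial valuations, one of countable and one of uncountable cofinality?
\end{question}

In Theorem~\ref{thm:B} the complete topology is arbitrary, but the construction of a damping function needs a value function on the other side.

\begin{question}
Does every Polish division ring that is not an algebraically closed field have a unique Polish division ring topology?
\end{question}

\end{document}
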